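\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry,stmaryrd}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
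\numberwithin{equation}{theorem}

\newcommand{\rref}[1]{(\ref{#1})}

\begin{document}

\begin{abstract}
We prove an analogue of Boardman's five halves theorem for torus actions, in which the conclusion is the vanishing of Chern numbers instead of their divisibility. Suppose that the multiplicative group acts on a smooth projective variety of dimension $n$, with a fixed locus of dimension $d$ and with $q$ weights up to sign. If $n>(4q+1)d$, the cobordism class of the variety lies in the ideal generated in dimensions $1,\dots,2q-1$. The ideal is optimal, and so is the constant at the level of equivariant cobordism classes. We also compute the rank of the module of all rational cobordism classes arising from actions whose weights and fixed locus dimension are bounded by given integers.
\end{abstract}

\title{Torus actions and Chern numbers of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
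\maketitle

\section{Introduction}

Fix a field $k$. In this paper a variety is a smooth projective $k$-scheme of pure dimension. When $X$ is a variety and $\alpha$ a partition of its dimension, the Chern number $s_\alpha(X)$ is the degree of the monomial symmetric function of type $\alpha$ in the Chern roots of the tangent bundle. These integers determine, and are determined by, the class $\lc X\rc$ in the cobordism ring $\Laz$.

An action with a small fixed locus tends to force the class $\lc X\rc$ to be simple. The model for such statements is Boardman's theorem \cite{Boa}, answering a question of Conner--Floyd \cite{CF}: a closed $n$-manifold bounds as soon as it has an involution whose fixed set has dimension $<2n/5$. Haution began the study of the algebraic problem in \cite{inv}, proved the five halves theorem for varieties in \cite{ciequ}, and treated diagonalizable groups in \cite{diag,dim}. The restrictions found there are congruences. For a group containing $\Gm$, it is shown in \cite{dim} that no linear condition on Chern numbers bounds the dimension of the fixed locus, since the actions with finitely many fixed points already generate $\Laz$.

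The purpose of this paper is to show that tori nonetheless obey a theorem of Boardman's type, once the number of weights is taken into account. Let $\Gm$ act on a variety $X$. By the \emph{weights} of the action we mean the nonzero integers occurring as weights of the normal bundle to the fixed locus. Over $\Cc$, the absolute value of a weight is the order of some stabiliser, so that the number of weights up to sign is at most the number of orbit types. Our main result is:

\begin{theorem}[cf.\ \rref{th:boardman}]
\label{intro:main}
Let $\Gm$ act on a variety $X$ of dimension $n$, with at most $q\geq 1$ weights up to sign, and with a fixed locus of dimension $d$. If
\[
n>(4q+1)d,
\]
then $s_\alpha(X)=0$ for every partition $\alpha$ all of whose parts are $\geq 2q$. Equivalently, $\lc X\rc$ lies in the ideal of $\Laz$ generated by the classes of dimensions $1,\dots,2q-1$.
\end{theorem}

No bound on the size of the weights is needed. If the only weights are $\pm 1$ (the action is semi-free), the theorem says that $\lc X\rc$ is a multiple of $\lc \Pp^1\rc$ when $n>5d$. One ingredient of the proof is a bound which applies to each Chern number separately:

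\begin{theorem}[cf.\ \rref{th:partition}]
\label{intro:partition}
With the same notation, but without assuming any inequality between $n$ and $d$, we have $s_\alpha(X)=0$ unless
\[
\sum_i \Big\lfloor \frac{\alpha_i}{2q+1}\Big\rfloor \leq d.
\]
\end{theorem}

Both theorems extend at once to split tori of any rank, see \rref{rem:torus}.\\

In order to say how precise these statements are, we allow linear combinations. Let $\Delta^d\subset \Laz\otimes\Qq$ be spanned by the classes of those $\Qq$-linear combinations of $\Gm$-varieties with weights in $[-q,q]$ in which the fixed components of dimension $>d$, taken with their normal bundles, cancel up to cobordism. Over $\Cc$ the cancellation can be performed geometrically. A multiple of any homogeneous element of $\Delta^d$ is then represented by a single stably almost complex $S^1$-manifold, whose fixed set has real dimension $\leq 2d$; see \rref{prop:unitary}. For $r\geq 1$, let $F_r^d\subset \Laz\otimes\Qq$ be spanned by the products $\Pp^{n_1}\times\dots\times\Pp^{n_m}$ with $\sum_i\lfloor n_i/r\rfloor\leq d$. This is the rational form of the filtration used in \cite{dim}.

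\begin{theorem}[cf.\ \rref{prop:isolated}, \rref{th:rank}, \rref{th:lower} and \rref{th:sharp}]
\label{intro:sharp}
Let $q\geq 1$ and $d\geq 0$.
\begin{enumerate}[(i)]
\item The ring $\Delta^0$ is generated by the classes of dimension $<2q$.

\item The rank of the $\Delta^0$-module $\Delta^d$ is the coefficient of $z^d$ in
\[
\frac{1}{1-z}\prod_{i\geq 1}\frac{1}{(1-z^i)^{2q+1}}.
\]

\item We have $F^d_{2q}\subset\Delta^d\subset F^d_{2q+1}$.

\item The group $\Delta^1$ contains an indecomposable class of dimension $4q+1$.
\end{enumerate}
\end{theorem}

By (i), the ideal in Theorem~\ref{intro:main} is rationally the one generated by the positive-dimensional actions with isolated fixed points. The powers of the class in (iv) show that the inequality $n>(4q+1)d$ cannot be weakened, for any $q$ and any $d$. The integer in (ii) is also the rank of $F^d_{2q+1}$ over $F^0_{2q+1}$, so that in size $\Delta^d$ matches the upper bound in (iii).

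Two questions are left open. We do not have a basis of $\Delta^d$ for general $d$. Moreover, the extremal examples with $d>0$ are linear combinations of varieties, or stably almost complex manifolds. We do not know whether a single projective variety attains the constant $4q+1$.\\

Let us describe the method and its sources. Evaluating a fixed-point formula on polynomials which vanish to high order at the weights is an idea of Kosniowski--Stong \cite{KS}, developed for varieties in \cite{diag}. Theorem~\ref{intro:partition} is an application of that idea. It gives no control on the parts equal to $2q$, and so does not imply Theorem~\ref{intro:main}. We arrange all these evaluations into a single \emph{polynomial} $\Phi(X)$, whose lowest degree form is $\lc X\rc$ when that class is nonzero. We then bound its order of vanishing in one variable, by bounding its degree and exhibiting a second zero of high multiplicity. The use of leading terms goes back to Boardman \cite{Boa}, the construction \rref{p:Gamma} is modelled on one of Conner--Floyd \cite{CF}, and a count of ranks appears for finite groups in \cite{dim}. For earlier work on the cobordism of semi-free circle actions we refer to Uchida \cite{Uch}, and to Kawakubo--Uchida \cite{KU}, who bound the dimension of the fixed set from below when the signature is nonzero.

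\section{Fixed data}

\begin{para}
\label{p:Laz}
We grade the polynomial ring $\Qq[\bt]=\Qq[t_1,t_2,\dots]$ by giving $t_m$ the degree $m$. For a partition $\alpha=(\alpha_1,\dots,\alpha_l)$ we write $|\alpha|=\sum_i\alpha_i$ and $t_\alpha=t_{\alpha_1}\cdots t_{\alpha_l}$. The class of a variety $X$ of dimension $n$ is
\[
\lc X\rc=\sum_{|\alpha|=n}s_\alpha(X)t_\alpha\in\Qq[\bt].
\]
These classes span a subring $\Laz$, which is a polynomial ring with one generator in each positive degree, and $\Laz\otimes\Qq=\Qq[\bt]$; see \cite[Theorem~8.2]{Mer} and \cite[\S3.2, \S7.3]{inv}. (Those references use the opposite of the tangent bundle, which changes the embedding by an automorphism.)

An element of degree $n>0$ is \emph{indecomposable} if its $t_n$-coefficient is nonzero. Indecomposable elements of degrees $1,\dots,n$ generate the $\Qq$-algebra $\Qq[t_1,\dots,t_n]$. The class of $\Pp^n$ is indecomposable.
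\end{para}

\begin{para}
\label{p:filtration}
Set $\pi_r(\alpha)=\sum_i\lfloor\alpha_i/r\rfloor$. Since $\pi_r(\alpha)\leq\lfloor|\alpha|/r\rfloor$, the span of the monomials $x_{\alpha_1}\cdots x_{\alpha_l}$ with $\pi_r(\alpha)\leq d$ is the same for all families of indecomposable elements $x_m$ of degree $m$. This span is $F^d_r$. In particular we may take $x_m=t_m$.
\end{para}

\begin{para}
The \emph{order} of $\varphi\in\Qq[\bt]$ is the least degree of a nonzero homogeneous component of $\varphi$ (the order of $0$ is infinite). That component is the \emph{initial form} $\ini(\varphi)$. For a subspace $V\subset\Qq[\bt]$, we let $\ini(V)$ be the span of the initial forms of its elements. Every nonzero homogeneous element of $\ini(V)$ is the initial form of an element of $V$.
\end{para}

\begin{para}
\label{p:data}
We fix a set $A$ of $q\geq 1$ positive integers. A \emph{datum} $(F,N)$ consists of a variety $F$ and a graded vector bundle $N=\bigoplus_{w\in\pm A}N_w$ over $F$, each $N_w$ having constant rank. Its \emph{type} is the list of these ranks together with $\dim F$. Its \emph{numbers} are the degrees of the monomials in the Chern classes of $T_F$ and of the bundles $N_w$.

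For each type, consider the $\Qq$-vector space on the data of that type, modulo the combinations all of whose numbers vanish. Let $\Mc$ be the direct sum of these spaces. The cartesian product of data makes $\Mc$ a commutative ring. We denote by $\Mc^{\leq d}$ the span of the data with $\dim F\leq d$.
\end{para}

\begin{definition}
An \emph{$A$-variety} is a variety $X$ with a $\Gm$-action whose weights lie in $\pm A$. The fixed locus is smooth, and we let $\nu(X)\in\Mc$ be the sum of its connected components, each equipped with its normal bundle graded by weight.

A \emph{virtual $A$-variety} of dimension $n$ is a formal $\Qq$-linear combination $\xi$ of $A$-varieties of dimension $n$. We define $\lc\xi\rc$, $s_\alpha(\xi)$ and $\nu(\xi)$ by linearity, and write $\fix\xi\leq d$ to mean that $\nu(\xi)\in\Mc^{\leq d}$.
\end{definition}

\begin{para}
\label{p:roots}
Let $(F,N)$ be a datum, with $\dim F=f$ and $N$ of rank $n-f$. Let $x_1,\dots,x_f$ be the Chern roots of $T_F$. Let $y_1,\dots,y_{n-f}$ be those of the bundles $N_w$, and $w_j$ the weight attached to $y_j$. We call $x_i$ the \emph{tangent roots} and $w_j+y_j$ the \emph{normal roots}, and denote the whole list by $z_1,\dots,z_n$. When $\phi$ is a symmetric polynomial in $n$ variables, we set
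\[
\langle\phi\rangle_{(F,N)}=\deg\frac{\phi(z_1,\dots,z_n)}{\prod_j(w_j+y_j)}.
\]
Here one expands the fraction as a power series in the $x_i,y_j$, keeps the part of total degree $f$, and expresses it through Chern classes. The result is a linear function of the numbers of $(F,N)$. Summing over the fixed components defines $\langle\phi\rangle_\xi$ for any virtual $A$-variety $\xi$ of dimension $n$.
\end{para}

\begin{para}
\label{p:homogeneity}
The expression above makes sense for arbitrary nonzero rational numbers $w_j$. If $\phi$ is homogeneous of degree $m$, multiplying all the $w_j$ by $c$ multiplies it by $c^{m-n}$.
\end{para}

\begin{para}
\label{p:Bott}
(Bott's residue formula \cite{Bott}; see \cite{EG} for an arbitrary base field.) Let $X$ be an $A$-variety of dimension $n$, and $\phi$ a homogeneous symmetric polynomial of degree $m$. If $m<n$, then $\langle\phi\rangle_X=0$. If $m=n$, then $\langle\phi\rangle_X$ is the degree of $\phi$ evaluated at the Chern roots of $T_X$.
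\end{para}

\section{Vanishing of Chern numbers}

\subsection*{The polynomial $\Phi$}

\begin{para}
\label{p:basis}
From now on we write
\[
s=2q+1,\qquad E(y)=\prod_{w\in A}(y^2-w^2).
\]
We define monic polynomials $p_m\in\Qq[y]$ of degree $m\geq 1$ as follows. For $m<2q$ we set $p_m=y^m-1$. Otherwise we write $m=2q+si+j$ with $i\geq 0$ and $0\leq j\leq 2q$, and set
\[
p_m=E^{i+1}y^{i+j}.
\]
For $m\geq 2q$, the orders of vanishing of $p_m$ are the following, where $o=\lfloor m/s\rfloor$.
\begin{equation}
\label{eq:table}
\begin{array}{l|c|c}
 & \text{at } 0 & \text{at each } w\in\pm A\\ \hline
m\equiv -1 \bmod s & o & o+1\\
m\equiv 0 \bmod s & o & o\\
\text{other } m & \geq o+1 & o
\end{array}
\end{equation}
In particular $(yE)^{\lfloor m/s\rfloor}$ divides $p_m$ for every $m\geq 1$.
\end{para}

\begin{para}
\label{p:Phi}
Consider the formal sum
\[
Q(y)=1+\sum_{m\geq 1}t_m\,p_m(y).
\]
For a datum $(F,N)$ as in \rref{p:roots}, we set
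\[
\Phi(F,N)=\big\langle Q(z_1)\cdots Q(z_n)\big\rangle_{(F,N)},
\]
the bracket being applied to the coefficient of each monomial $t_\alpha$. That coefficient is a sum of products $p_{\alpha_1}(z_{i_1})\cdots p_{\alpha_l}(z_{i_l})$ with distinct indices $i_1,\dots,i_l$.

By \rref{p:basis}, such a product has no term of degree $<\pi_s(\alpha)$ in the $x_i,y_j$. Therefore $t_\alpha$ can occur in $\Phi(F,N)$ only if $\pi_s(\alpha)\leq\dim F$ and $l\leq n$. It follows that $\Phi(F,N)$ is a polynomial. The formula is multiplicative in $(F,N)$, and so we obtain a ring morphism
\begin{equation}
\label{eq:Phi}
\Phi\colon\Mc\to\Qq[\bt]\quad\text{ such that }\quad\Phi(\Mc^{\leq d})\subset F^d_s.
\end{equation}
We write $\Phi(\xi)$ for $\Phi(\nu(\xi))$.
\end{para}

\begin{lemma}
\label{lemm:initial}
Let $\xi$ be a virtual $A$-variety of dimension $n$. Then $\Phi(\xi)$ has order $\geq n$, and its component of degree $n$ is $\lc\xi\rc$.
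\end{lemma}
\begin{proof}
The $t_\alpha$-coefficient of $Q(z_1)\cdots Q(z_n)$ is a symmetric polynomial of degree $\leq|\alpha|$. As the $p_m$ are monic, its part of degree $|\alpha|$ is the monomial symmetric function of type $\alpha$. We conclude using \rref{p:Bott}.
\end{proof}

\begin{theorem}
\label{th:partition}
Let $\xi$ be a virtual $A$-variety with $\fix\xi\leq d$. Then $\lc\xi\rc\in F^d_{2q+1}$.
\end{theorem}
\begin{proof}
The subspace $F^d_s$ is graded, so this follows from \eqref{eq:Phi} and \rref{lemm:initial}.
\end{proof}

\subsection*{The parts equal to $2q$}

\begin{proposition}
\label{prop:2q}
Let $\xi$ be a virtual $A$-variety of dimension $n$ with $\fix\xi\leq d$. Let $\alpha$ be a partition of $n$ consisting of $a$ parts equal to $2q$ and of a partition $\beta$ whose parts are $>2q$. Let $b$ be the number of parts of $\beta$ divisible by $s$. If $s_\alpha(\xi)\neq 0$, then
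\[
a\leq 2\big(d-\pi_s(\beta)\big)+b.
\]
\end{proposition}
\begin{proof}
Write $t=t_{2q}$ and $\pi=\pi_s(\beta)$. Let $b'$ be the number of parts of $\beta$ congruent to $-1$ modulo $s$, and put
\[
c=E(0)\neq 0,\qquad e=\pi-b-b',\qquad D=2d-\pi-b'.
\]
For $\mu\in\Mc$, let $C(\mu)\in\Qq[t]$ be the polynomial whose $t^i$-coefficient is the $t^it_\beta$-coefficient of $\Phi(\mu)$. We claim that when $\mu\in\Mc^{\leq d}$, the polynomial $C(\mu)$ has degree $\leq D$ in $t$, and vanishes to order $\geq e$ at $t=-1/c$.

To prove the claim, we may assume that $\mu$ is a datum $(F,N)$ with $f=\dim F\leq d$. Then $C(\mu)$ is computed from a sum over the ways of assigning the parts of $\beta$ to distinct roots. A root $z$ receiving the part $m$ contributes the factor $p_m(z)$, and any other root contributes $1+tE(z)$.

Fix an assignment. Let $l$ be the number of parts assigned to tangent roots. Let $\kappa$ be the sum, over the parts $m$ of $\beta$, of the order of $p_m$ at $0$ or at $w\in\pm A$, according as the root receiving $m$ is tangent or normal. Reading \eqref{eq:table} one part at a time gives
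\begin{equation}
\label{eq:kappa}
\kappa-l\geq\pi-b-b'\qquad\text{and}\qquad\kappa+l\geq\pi+b'.
\end{equation}

We now expand the remaining factors. A normal root gives $1+tE(w_j+y_j)$, where $E(w_j+y_j)$ is divisible by $y_j$. A tangent root gives
\[
(1+ct)+t\,(E(x_i)-c),
\]
where $E(x_i)-c$ is divisible by $x_i$. Choosing the second summand for $g$ normal roots and for $h$ tangent roots, we obtain the polynomial
\begin{equation}
\label{eq:term}
t^{g+h}(1+ct)^{f-l-h}
\end{equation}
multiplied by a series in the $x_i,y_j$ which does not involve $t$, and has no term of degree $<\kappa+g+h$. Only the terms of degree $f$ are retained. Thus $C(\mu)$ is a $\Qq$-linear combination of the polynomials \eqref{eq:term} with $\kappa+g+h\leq f$. By \eqref{eq:kappa}, for these we have
\[
f-l-h\geq\kappa-l\geq e,
\]
while their degree in $t$ is
\[
f+g-l\leq 2f-\kappa-l\leq D.
\]
This proves the claim.

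We apply it to $\mu=\nu(\xi)$. By \rref{lemm:initial}, the polynomial $C(\mu)$ is divisible by $t^a$, and its $t^a$-coefficient is $s_\alpha(\xi)\neq 0$. Counting its zeros at $0$ and at $-1/c$ yields $a+e\leq D$, which is the required inequality.
\end{proof}

\begin{theorem}
\label{th:boardman}
Let $\xi$ be a virtual $A$-variety of dimension $n$ with $\fix\xi\leq d$. If $n>(4q+1)d$, then $\lc\xi\rc$ lies in the ideal $(t_1,\dots,t_{2q-1})$ of $\Qq[\bt]$.
\end{theorem}
\begin{proof}
Suppose that $s_\alpha(\xi)\neq 0$ for a partition $\alpha$ with no part $<2q$. We use the notation of \rref{prop:2q}, and write $\pi=\pi_s(\beta)$. Each part $m$ of $\beta$ satisfies $\lfloor m/s\rfloor\geq 1$, so that $\beta$ has at most $\pi$ parts. The remainder of $m$ modulo $s$ is at most $2q$, and is zero for $b$ of the parts. Therefore
\[
|\beta|\leq s\pi+2q(\pi-b).
\]
Combining this with \rref{prop:2q}, we get
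\[
n=2qa+|\beta|\leq 4q(d-\pi)+2qb+s\pi+2q(\pi-b)=4qd+\pi.
\]
Since $\pi\leq d$ by \rref{th:partition}, we conclude that $n\leq(4q+1)d$.
\end{proof}

\begin{para}
Theorems \ref{intro:main} and \ref{intro:partition} follow, by choosing for $A$ any set of $q$ positive integers containing the absolute values of the weights. For the last sentence of Theorem~\ref{intro:main}, note that the quotient of $\Laz$ by the ideal generated in degrees $1,\dots,2q-1$ is torsion-free, by \rref{p:Laz}.
\end{para}

\begin{remark}
\label{rem:torus}
Let a split torus $T$ act on a variety $X$, with at most $q$ characters up to sign occurring in the normal bundle to $X^T$. A general cocharacter $\Gm\to T$ has the same fixed locus as $T$, and at most $q$ weights up to sign. Hence both theorems hold for $T$.
\end{remark}

\section{Actions with bounded weights}

For the rest of the paper we take $A=\{1,\dots,q\}$. Then $p_m(1)=0$ for all $m$, so that $Q(1)=1$.

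\subsection*{Initial forms}

\begin{definition}
We denote by $\Delta^d$, resp.\ $V^d$, the subspace of $\Qq[\bt]$ spanned by the elements $\lc\xi\rc$, resp.\ $\Phi(\xi)$, where $\xi$ runs over the virtual $A$-varieties of all dimensions such that $\fix\xi\leq d$. We have $\Delta^d\Delta^{d'}\subset\Delta^{d+d'}$ and $V^dV^{d'}\subset V^{d+d'}$.
\end{definition}

\begin{para}
\label{p:Gamma}
For an $A$-variety $X$, let $\Gamma X$ be the quotient of $X\times(\Aa^2\smallsetminus 0)$ by the diagonal $\Gm$-action. It is a locally trivial fibration over $\Pp^1$ with fibre $X$. It is projective, because $X$ embeds equivariantly in a projective space. We let $\tau\in\Gm$ act by $[x,u,v]\mapsto[x,\tau^{-1}u,v]$.

The chart $u=1$ is $X\times\Aa^1$, with the given action on $X$ and the weight $1$ on $\Aa^1$. The chart $v=1$ is $X\times\Aa^1$, with the trivial action on $X$ and the weight $-1$ on $\Aa^1$. Thus $\Gamma X$ is an $A$-variety, and
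\[
\nu(\Gamma X)=\varepsilon_+\,\nu(X)+\varepsilon_-\,(X,0)\in\Mc,
\]
where $\varepsilon_\pm$ is the datum formed by $\Spec k$ and a line of weight $\pm1$.

Now let $\xi$ be a virtual $A$-variety such that $\lc\xi\rc=0$. Then the second summand disappears, and $\nu(\Gamma\xi)=\varepsilon_+\nu(\xi)$. Since $\Phi(\varepsilon_+)=Q(1)=1$, we have
\[
\Phi(\Gamma\xi)=\Phi(\xi),\qquad\dim\Gamma\xi=\dim\xi+1,
\]
and $\fix\xi\leq d$ implies $\fix\Gamma\xi\leq d$.
\end{para}

\begin{lemma}
\label{lemm:raise}
Any $\varphi\in V^d$ of order $\geq n$ is a finite sum $\sum_{m\geq n}\Phi(\xi_m)$, where $\xi_m$ has dimension $m$ and $\fix\xi_m\leq d$. Consequently $\Delta^d=\ini(V^d)$.
\end{lemma}
\begin{proof}
We can write $\varphi=\sum_{m\geq m_0}\Phi(\xi_m)$ for some $m_0$. If $m_0<n$, then $\lc\xi_{m_0}\rc=0$ by \rref{lemm:initial}. By \rref{p:Gamma} we may then replace $\xi_{m_0}$ with $\Gamma\xi_{m_0}$, and so increase $m_0$. This proves the first assertion.

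If $\varphi$ has order exactly $n$, it follows that $\ini(\varphi)=\lc\xi_n\rc\in\Delta^d$. The inclusion $\Delta^d\subset\ini(V^d)$ comes from \rref{lemm:initial}.
\end{proof}

\subsection*{Isolated fixed points}

Let $B=\Qq[t_1,\dots,t_{2q-1}]$.

\begin{proposition}
\label{prop:isolated}
We have $V^0\subset B$ and $\Delta^0=B$. This algebra is generated by classes of $A$-varieties with finite fixed locus.
\end{proposition}
\begin{proof}
For $w\in\pm A$ we have $Q(w)\in B$, because $E$ divides $p_m$ when $m\geq 2q$. Thus $V^0\subset B$, and $\Delta^0\subset B$ by \rref{lemm:raise}.

It remains to find, for $1\leq n<2q$, an $A$-variety of dimension $n$ with finite fixed locus and indecomposable class. When $n\leq q$, take $\Pp^n$ with coordinates of weights $0,\dots,n$. When $n>q$, put $a=n+1-q$, so that $2\leq a\leq q$. Take the Milnor hypersurface
\[
u_0v_0+\dots+u_av_a=0\quad\text{ in }\Pp^a\times\Pp^q,
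\]
where $u_i$ has weight $i$ and $v_j$ has weight $-j$. Its number $s_{(n)}$ equals $-\binom{a+q}{a}\neq 0$.
\end{proof}

\subsection*{The rank}

Let $K$ be the fraction field of $B$. The rank of a $B$-module $N$ is the dimension of $K\otimes_BN$.

\begin{lemma}
\label{lemm:flat}
Let $H\subset\Qq[\bt]$ be the free $B$-module on a finite set of monomials in the variables $t_m$ with $m\geq 2q$. For any $B$-submodule $N\subset H$, the $B$-modules $N$ and $\ini(N)$ have the same rank.
\end{lemma}
\begin{proof}
Introduce a variable $v$, and for $\varphi\in H$ write $\varphi_v=\varphi(vt_1,v^2t_2,\dots)$. The $\Qq[v^{\pm1}]$-span $N'$ of the elements $\varphi_v$ for $\varphi\in N$ is the image of $N[v^{\pm1}]$ under a semilinear automorphism of $H[v^{\pm1}]$. It is therefore a $B[v^{\pm1}]$-module of the same rank as $N$.

Set $N''=N'\cap H[v]$. Then $N''/vN''$ injects into $H$. In a sum $\sum_iv^i(\varphi_i)_v$, distinct summands have no monomial in common, and it follows that the image of this injection is $\ini(N)$. The localisation of $B[v]$ at the prime $(v)$ is a discrete valuation ring with residue field $K$, over which the localisation of $N''$ is free of finite rank. Its generic and special fibres thus have the same dimension.
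\end{proof}

\begin{para}
\label{p:Y}
For $i\geq 1$, let $Y_{0,i}$ be $\Pp^i$ with the trivial action. For $w\in\pm A$, let $Y_{w,i}$ be $\Pp^{i+1}$ with the linear action fixing a hyperplane, whose normal bundle $\Oc(1)$ has weight $w$. The only other fixed component is a point, where all weights equal $-w$. These are $A$-varieties, and their fixed loci have dimension $i$.
\end{para}

\begin{theorem}
\label{th:rank}
The rank of the $B$-module $\Delta^d$ is the coefficient of $z^d$ in the series $(1-z)^{-1}\prod_{i\geq 1}(1-z^i)^{-(2q+1)}$.
\end{theorem}
\begin{proof}
By \rref{p:basis}, the Taylor coefficients of $Q$ at the integers $w\in[-q,q]$ belong to $\Qq[\bt]$. Those of order $\leq d$ involve only the $t_m$ with $m<s(d+1)$. The $p_m$ with $2q\leq m<s(d+1)$ form a basis of the space of multiples of $E$ of degree $<s(d+1)$. By Hermite interpolation, the $sd+1$ elements
\[
Q(0)\quad\text{ and }\quad Q^{(i)}(w)\ \text{ for } 1\leq i\leq d,\ |w|\leq q
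\]
are therefore obtained from these $t_m$ by an invertible affine substitution over $B$. In particular they are algebraically independent over $K$.

Define elements $\theta_{w,i}$ of the fraction field of $\Qq[\bt]$ by
\[
\sum_{i\geq 1}\theta_{w,i}\Big(\frac{y}{Q(0)}\Big)^i=
\begin{cases}
\log\dfrac{Q(y)}{Q(0)} & \text{ if } w=0,\\[2ex]
\log\dfrac{w\,Q(w+y)}{(w+y)\,Q(w)} & \text{ if } w\in\pm A.
\end{cases}
\]
Over the field $K(Q(0))$, they differ from the $Q^{(i)}(w)$ by a triangular substitution. Hence they are algebraically independent over $K$. We give $\theta_{w,i}$ the \emph{level} $i$, and let $R^d$ be the $K$-span of the monomials in the $\theta_{w,i}$ of total level $\leq d$. There are $2q+1$ variables of each level, so that $\dim_KR^d$ is the coefficient in the statement.

We claim that $KV^d=R^d$. Let $(F,N)$ be a datum. Put $N_0=T_F$, and denote by $\sigma_i(N_w)$ the $i$-th power sum of the Chern roots of $N_w$. The tangent roots contribute to $\Phi(F,N)$ a factor $Q(0)^{\dim F}$, which has the same effect as multiplying all Chern roots by $Q(0)$. Thus
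\[
\Phi(F,N)=\prod_{w\in\pm A}\Big(\frac{Q(w)}{w}\Big)^{\operatorname{rank}N_w}\cdot\ \deg\exp\Big(\sum_{|w|\leq q}\ \sum_{i\geq 1}\theta_{w,i}\,\sigma_i(N_w)\Big).
\]
This gives $KV^d\subset R^d$. The same formula shows that
\[
\Phi(Y_{0,i})\equiv(i+1)\theta_{0,i},\qquad\Phi(Y_{w,i})\equiv\frac{Q(w)}{w}\big(\theta_{w,i}+(i+1)\theta_{0,i}\big)\quad(w\neq 0),
\]
modulo elements of $R^i$ involving only variables of level $<i$. By induction on $i$ we deduce that $\theta_{w,i}\in KV^i$, and the claim follows.

Since $KV^d$ has finite dimension, Lemma \rref{lemm:flat} applies to the module $BV^d$. It remains to see that $\ini(BV^d)=\Delta^d$. We have $V^0\subset B$ and $\ini(V^0)=B$ by \rref{prop:isolated}, so that any element of $B$ agrees with an element of $V^0$ up to arbitrarily high order. As $V^0V^d\subset V^d$, we get $\ini(BV^d)=\ini(V^d)$. This is $\Delta^d$ by \rref{lemm:raise}.
\end{proof}

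\section{Indecomposable classes}

\subsection*{Linear terms}

\begin{para}
\label{p:lambda}
To $\varphi\in\Qq[\bt]$ we attach the linear form $\lambda_\varphi\colon\Qq[y]\to\Qq$ which kills $1$ and sends $p_m$ to the $t_m$-coefficient of $\varphi$. It vanishes if $\varphi$ is a product of two elements of positive order. When $\varphi=\Phi(\xi)$ with $\xi$ of dimension $n$, we write $\lambda_\xi$ for $\lambda_\varphi$. Then
\[
\lambda_\xi(g)=\big\langle g(z_1)+\dots+g(z_n)\big\rangle_\xi\quad\text{ for all } g\in\Qq[y].
\]
Indeed this holds for $g=p_m$ by definition, and for $g=1$ by \rref{p:Bott}. In particular $\lambda_\xi(y^j)=0$ for $j<n$, and $\lambda_\xi(y^n)=s_{(n)}(\xi)$ if $n>0$.
\end{para}

\begin{para}
Consider the algebra of jets
\[
J_d=\Qq[y]/(yE)^{d+1}=\prod_{|w|\leq q}\Qq[y]/(y-w)^{d+1},
\]
which has dimension $s(d+1)$. If $\fix\xi\leq d$, then $\lambda_\xi$ factors through $J_d$. Let $\rho\in J_d$ be the element whose component at $0$ is zero, and whose component at $w\neq 0$ is $w/y$. The elements $1$ and $\rho$ are linearly independent.
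\end{para}

\begin{lemma}
\label{lemm:forms}
Every linear form on $J_d$ which kills $1$ and $\rho$ is equal to $\lambda_\varphi$, for some $\varphi\in V^d$ of positive order.
\end{lemma}
\begin{proof}
Let $X$ be an $A$-variety of dimension $n>0$ whose fixed locus has dimension $\leq d$. Apply \rref{p:homogeneity} with $\phi=1$, and differentiate with respect to $c$ at $c=1$. Summing over the fixed components $F$, we find
\[
\lambda_X(\rho)=\sum_F\deg\Big(\prod_j\frac{1}{w_j+y_j}\cdot\sum_j\frac{w_j}{w_j+y_j}\Big)=n\,\langle 1\rangle_X=0.
\]
It thus suffices to exhibit $s(d+1)-2$ such varieties $X$ for which the forms $\lambda_X$ are linearly independent.

For $1\leq w\leq q$, the projective line with weights $\pm w$ gives the form
\[
g\mapsto\frac{g(w)-g(-w)}{w}.
\]
For $2\leq w\leq q$, the projective plane with tangent weights $(1,w)$, $(-1,w-1)$, $(-w,1-w)$ gives
\[
g\mapsto\frac{g(w)}{w}+\frac{g(-w)}{w(w-1)}+(\text{a combination of values of $g$ at points $w'$ with $|w'|<w$}).
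\]
These $2q-1$ forms are independent, and involve no derivative of $g$.

Next let $1\leq i\leq d$. Modulo derivatives of order $<i$, the varieties $Y_{0,i}$ and $Y_{w,i}$ of \rref{p:Y} give respectively
\[
g\mapsto\frac{(i+1)g^{(i)}(0)}{i!}\qquad\text{and}\qquad g\mapsto\frac{g^{(i)}(w)+(i+1)g^{(i)}(0)}{i!\,w}.
\]
This adds $s$ independent forms for each $i$. The total is $2q-1+sd=s(d+1)-2$.
\end{proof}

\begin{lemma}
\label{lemm:order}
Assume that $1\leq n<2q(d+1)$, or that $(n,d)=(4q+1,1)$. Then there is $\varphi\in V^d$ of positive order such that $\lambda_\varphi(y^j)=0$ for $j<n$, and $\lambda_\varphi(y^n)=1$.
\end{lemma}
\begin{proof}
In the first case, by \rref{lemm:forms} it is enough to show that $\rho,1,y,\dots,y^n$ are linearly independent in $J_d$. The powers of $y$ are, since $n<s(d+1)$. Suppose that $\rho$ is the class of a polynomial $g$ of degree $\leq n$, and set $G=yg$. Then
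\[
G\equiv w\mod(y-w)^{d+1}\quad\text{ for all integers } w\in[-q,q].
\]
Hence the polynomial $G(y+1)-G(y)-1$ vanishes to order $\geq d+1$ at the $2q$ points $-q,\dots,q-1$. Its degree is at most $n<2q(d+1)$, and so it is zero. As $G(0)=0$, this forces $G=y$. Therefore $\rho=1$, a contradiction.

In the second case $1,y,\dots,y^{4q+1}$ is a basis of $J_1$. The element $\rho$ is invariant under $y\mapsto-y$, and so is a combination of even powers of $y$. We may thus apply \rref{lemm:forms} to the form taking the coefficient of $y^{4q+1}$.
\end{proof}

\subsection*{Cancelling decomposable terms}

\begin{lemma}
\label{lemm:cancel}
Let $1\leq n\leq 2q(d+1)$. Assume that for each $m<n$, the group $\Delta^{\lfloor m/2q\rfloor}$ contains all homogeneous elements of degree $m$. Let $\varphi\in V^d$ have positive order, and satisfy $\lambda_\varphi(y^j)=0$ for $j<n$. Then there is $\psi\in V^d$ of order $\geq n$ such that $\lambda_\psi=\lambda_\varphi$.
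\end{lemma}
\begin{proof}
Suppose that $\varphi$ has order $m<n$. Its $t_m$-coefficient $\lambda_\varphi(p_m)$ is zero. Thus $\ini(\varphi)$ is a sum of products $uu'$, where $u,u'$ are nonzero homogeneous elements of positive degrees $a,a'$ with $a+a'=m$.

By the assumption and \rref{lemm:raise}, we have $u=\ini(\chi)$ and $u'=\ini(\chi')$, for some $\chi\in V^{\lfloor a/2q\rfloor}$ and $\chi'\in V^{\lfloor a'/2q\rfloor}$. As $\lfloor m/2q\rfloor\leq d$, the product $\chi\chi'$ lies in $V^d$. Subtracting these products from $\varphi$ increases its order, and does not change $\lambda_\varphi$. We repeat until the order is at least $n$.
\end{proof}

\begin{theorem}
\label{th:lower}
We have $F^d_{2q}\subset\Delta^d\subset F^d_{2q+1}$ for all $d\geq 0$.
\end{theorem}
\begin{proof}
The second inclusion is \rref{th:partition}. For the first, by \rref{p:filtration} it suffices to prove that for each $n\geq 1$, the group $\Delta^{\lfloor n/2q\rfloor}$ contains an indecomposable element of degree $n$. We use induction on $n$, and put $d=\lfloor n/2q\rfloor$.

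Taking products of the elements already found, we see that the assumption of \rref{lemm:cancel} holds. We apply that lemma to the element given by \rref{lemm:order}. We obtain $\psi\in V^d$ of order $\geq n$, whose $t_n$-coefficient is $\lambda_\psi(p_n)=1$. Then $\ini(\psi)$ is indecomposable of degree $n$, and lies in $\Delta^d$ by \rref{lemm:raise}.
\end{proof}

When $d=1$ the cancellation process stops in degree $4q$, because of the monomial $t_{2q}^2$. Reversing the action allows us to go one step further.

\begin{theorem}
\label{th:sharp}
There is a virtual $A$-variety $\zeta$ of dimension $4q+1$ such that $\fix\zeta\leq 1$ and $s_{(4q+1)}(\zeta)\neq 0$. For every $d\geq 0$, the group $\Delta^d$ contains an element of degree $(4q+1)d$ lying outside the ideal $(t_1,\dots,t_{2q-1})$.
\end{theorem}
\begin{proof}
Let $n=4q+1$, and take $\varphi\in V^1$ as in \rref{lemm:order}. By \rref{th:lower} we may apply \rref{lemm:cancel}, with $4q$ in place of $n$, and so assume that $\varphi$ has order $\geq 4q$. By \rref{lemm:raise} we may write $\varphi=\sum_{m\geq 4q}\Phi(\xi_m)$, where $\xi_m$ has dimension $m$ and $\fix\xi_m\leq 1$. Put $\xi=\xi_{4q}$. Then \rref{p:lambda} gives
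\[
1=\lambda_\varphi(y^n)=\lambda_\xi(y^n)+\lambda_{\xi_n}(y^n).
\]

Let $\xi^*$ be obtained from $\xi$ by composing the actions with the inversion of $\Gm$. Then $\lc\xi^*\rc=\lc\xi\rc$ and $\fix\xi^*\leq 1$. Moreover $\lambda_{\xi^*}(y^n)=-\lambda_\xi(y^n)$, by \rref{p:homogeneity} with $c=-1$. We set
\[
\zeta=\tfrac12\,\Gamma(\xi-\xi^*)+\xi_n.
\]
By \rref{p:Gamma}, this virtual $A$-variety has dimension $n$ and satisfies $\fix\zeta\leq 1$, and
\[
s_{(n)}(\zeta)=\lambda_\zeta(y^n)=\lambda_\xi(y^n)+\lambda_{\xi_n}(y^n)=1.
\]
Since the ideal $(t_1,\dots,t_{2q-1})$ is prime, it does not contain $\lc\zeta\rc^d\in\Delta^d$.
\end{proof}

\subsection*{Stably almost complex manifolds}

\begin{para}
Formula \rref{p:Bott} also holds for closed stably almost complex manifolds with a smooth $S^1$-action preserving the structure \cite{AB}. It is the only property of the action used in \rref{th:partition} and \rref{th:boardman}. These two theorems are therefore valid for such manifolds, dimensions being counted over $\Cc$. Together with \rref{th:sharp}, the next statement shows that in this setting the constant $4q+1$ is attained by actual manifolds.
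\end{para}

\begin{proposition}
\label{prop:unitary}
Let $k=\Cc$. Every homogeneous element of $\Delta^d$ has a positive multiple represented by a closed stably almost complex $S^1$-manifold, whose weights lie in $[-q,q]$ and whose fixed set has real dimension $\leq 2d$.
\end{proposition}
\begin{proof}
After clearing denominators, the element is the class of an integral combination $\xi$ of $A$-varieties with $\fix\xi\leq d$. Using the opposite stably almost complex structure for the negative terms, we regard $\xi$ as a closed $S^1$-manifold $M$.

Let $(F,N)$ be the union of the fixed components of a given type, of complex dimension $>d$. Its numbers vanish, by the definition of $\Mc^{\leq d}$. Such numbers detect the complex bordism of a product of spaces $BU(r)$, because the homology of this product is torsion-free and concentrated in even degrees. Hence $F$ bounds a compact stably almost complex manifold $W$, over which the graded bundle $N$ extends.

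Remove from $M$ an invariant open tubular neighbourhood of $F$, and glue in the sphere bundle of the extended bundle over $W$, on which $S^1$ acts without fixed point. Doing so for each type, we obtain a closed $S^1$-manifold whose fixed components are those of $M$ of complex dimension $\leq d$, with the same normal bundles. By the residue formula, it has the same Chern numbers as $M$.
\end{proof}

\end{document}
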